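\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{setup}[theorem]{Setup}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\Gr}{Gr}
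\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Constructing motives from periodic Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H60, 14G17, 14D07}
\keywords{Higgs--de Rham flow, inverse Cartier transform, isomonodromy, abelian scheme}

\begin{abstract}
Let $X$ be a smooth projective complex curve of genus $g\geq 2$ and let $E$ be a graded Higgs bundle on $X$ whose reductions modulo $p$ are periodic under the Higgs--de Rham flow. Krishnamoorthy--Sheng conjectured that $E$ is motivic. We show that the conjecture fails on every $X$ if $E$ is allowed to be strictly semistable, and we prove it for stable $E$ in two cases. If $E$ has rank $2$ and nonzero Higgs field, and $X$ does not map onto a hyperbolic orbicurve defined over a number field, then $E$ comes from a family of abelian varieties over $X$. If $X$ is generic and $E$ has rank at most $\max(2,\sqrt g)$, then $E$ comes from a finite \'etale cover. Both results rest on a theorem valid in every rank: a stable periodic Higgs bundle is, over its whole spreading out, the associated graded of an isomonodromic deformation.
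\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin with the notion of periodicity. A \emph{graded Higgs bundle} on a smooth projective connected curve $X$ is a vector bundle $E=\bigoplus E^i$ with maps $\theta\colon E^i\to E^{i-1}\otimes\omega_X$. Gradings are taken up to shift, and stability refers to $\theta$-invariant subsheaves. A finite decreasing filtration of a flat bundle $(H,\nabla)$ by subbundles is \emph{transversal} if $\nabla\Fil^i\subset\Fil^{i-1}\otimes\omega_X$. In that case $\Gr H$ is a graded Higgs bundle, and we call $\Fil$ a \emph{Hodge filtration} if $\Gr H$ is semistable.

\begin{definition}\label{def:flow}
Let $X$ be a curve over an algebraically closed field $k$ of characteristic $p$, together with a lifting to $W_2(k)$. Let $C^{-1}$ be the inverse Cartier transform of Ogus--Vologodsky \cite{OV}, formed with the absolute Frobenius. A graded Higgs bundle $E$ of rank less than $p$ is \emph{periodic of period $f$} if there is a sequence
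\[
E=E_0,\ E_1,\ \dots,\ E_f\cong E
\]
in which $E_{j+1}$ is the associated graded of a Hodge filtration on $C^{-1}(E_j)$.
\end{definition}

Such a sequence is a \emph{Higgs--de Rham flow} in the sense of Lan--Sheng--Zuo \cite{LSZ19}. Since $\deg E_{j+1}=p\deg E_j$, all of its terms have degree $0$.

\begin{setup}\label{setup:main}
Let $X/\CC$ be a smooth projective connected curve of genus $g\geq2$ and let $(E,\theta)$ be a graded Higgs bundle of rank $r$ on $X$. Choose a finitely generated subring $R\subset\CC$, smooth over $\ZZ$, and a model $(\pi\colon\cX\to S,\ \cE)$ of $(X,E)$ over $S=\Spec R$. Write $s_0\in S(\CC)$ for the point given by the inclusion $R\subset\CC$.
\end{setup}

Following \cite{KS}, we call $E$ \emph{periodic} if, after inverting a nonzero element of $R$, there is an $f$ with the following property. For every $p$, every $s\in S(\Fpbar)$ and every lifting $\tilde s\in S(W_2(\Fpbar))$ of $s$, the Higgs bundle $\cE_s$ is periodic of period at most $f$ with respect to $\cX_{\tilde s}$. We call $E$ \emph{motivic} if it is a direct summand of the Higgs bundle attached to the cohomology of a smooth projective family over a dense open subset of $X$. Motivic Higgs bundles are periodic \cite{LS,KS2}, and Krishnamoorthy--Sheng proposed the converse.

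\begin{conjecture}[Periodic Higgs conjecture, {\cite[Conjecture 4.1]{KS}}]\label{conj}
Every periodic Higgs bundle on a smooth projective complex curve is motivic.
\end{conjecture}

They prove this in rank $1$ \cite[Proposition 2.5]{KS}. They also single out a consequence, the \emph{polystability conjecture} \cite[Conjecture 1.11]{KS}, which asserts that periodic Higgs bundles are polystable. Our first observation is that stability has to be assumed.

\begin{theorem}\label{thm:counter}
Every smooth projective complex curve of genus $g\geq1$ carries a graded Higgs bundle of rank $2g+1$ that is periodic of period $1$ and is not polystable. In particular, it is not motivic.
\end{theorem}

The substance of Conjecture \ref{conj} is therefore the stable case. Our main results are the following two instances of it. To our knowledge, they are the first in rank greater than $1$ on hyperbolic curves.

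\begin{theorem}\label{thm:rank2}
Notation as in Setup \ref{setup:main}. Suppose that $E$ is stable and periodic, that $r=2$, and that $\theta\neq0$. Then at least one of the following holds.
\begin{enumerate}
\item There is an abelian scheme $A\to X$ such that $E$ is a direct summand of $\Gr H^1_{\mathrm{dR}}(A/X)$.
\item There is a nonconstant map from $X$ to a proper hyperbolic orbicurve $Y$ defined over $\Qbar$, and $E\cong\Gr H$ for a filtered flat bundle $H$ whose projective monodromy factors through $\pi_1(Y)$.
\end{enumerate}
In particular, $E$ is motivic if $X$ does not map onto a hyperbolic orbicurve defined over $\Qbar$.
\end{theorem}

We say that $X$ is \emph{generic} if its moduli point has transcendence degree $3g-3$ over $\QQ$. This excludes only countably many proper subvarieties of the moduli space.

\begin{theorem}\label{thm:generic}
Notation as in Setup \ref{setup:main}. Suppose that $X$ is generic, that $E$ is stable and periodic, and that $r\leq\max(2,\sqrt g)$. Then $\theta=0$, and $E$ is a direct summand of $\nu_*\cO_{X'}$ for a finite \'etale cover $\nu\colon X'\to X$. In particular, $E$ is motivic.
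\end{theorem}

Both are deduced from a result that has no restriction on the curve or the rank. A more precise form is Proposition \ref{prop:W}.

\begin{theorem}\label{thm:iso}
Notation as in Setup \ref{setup:main}, and suppose that $E$ is stable and periodic. Then there are a ball $\Delta\subset S(\CC)$ around $s_0$, a holomorphic flat bundle $H$ on the total space $\cX_\Delta$, and a filtration of $H$ by subbundles, transversal along the fibers, such that $\Gr H\cong\cE_\Delta$.
\end{theorem}

\begin{remark}
Our method uses the transcendence of $X$. Theorem \ref{thm:rank2} gives no information when $X$ itself is defined over $\Qbar$, and it does not cover $\theta=0$. We do not prove the stable case of Conjecture \ref{conj} in general.
\end{remark}

\begin{remark}
The closest earlier result in higher rank is \cite[Proposition 1.5]{KS}, which says that Hitchin's uniformizing Higgs bundle on a generic curve is not periodic of period $1$. Li--Sheng \cite{LS} study the corresponding question on the line minus four points. For the dependence of $C^{-1}$ on the lifting see \cite[Lemma 3.8]{LSYZ}, and for the analogous question in the $p$-adic Simpson correspondence see \cite{PY}. Lam--Litt \cite{LaL} use non-abelian Hodge theory in characteristic $p$ to study the isomonodromy foliation, under a different hypothesis, namely that the foliation has vanishing $p$-curvature. Theorem \ref{thm:generic} is what Conjecture \ref{conj} predicts in view of the work of Landesman--Litt \cite{LL1,LL2}, whose results we use.
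\end{remark}

\begin{remark}[Sketch of the proofs]\
\begin{enumerate}
\item Fix $p$. The liftings $\tilde s$ are the points of a variety $J$ of twice the dimension of $S_{\Fpbar}$. This is the Greenberg transform of $S$, or the reduction of Buium's first arithmetic jet space \cite{Bu}. We show that, for any family of Higgs bundles over $J$, the family of inverse Cartier transforms is isomonodromic along a certain foliation of $J$. The leaves of this foliation project onto every direction of $S$.
\item We apply this to the last step of the flow. Nothing needs to be known about the earlier terms, so the length of the period plays no role. It follows that, modulo $p$, the family $\cE$ is the associated graded of an isomonodromic family.
\item Filtered flat bundles with associated graded $\cE$ are parametrized by a scheme of finite type over $R$, so we may pass from infinitely many primes to characteristic $0$. Such a passage is used to construct abelian schemes in \cite{ST,KYZ}. Here the degrees of our families in the direction of $S$ are not bounded, and what we obtain is a subvariety $W$ of the de Rham moduli space that is tangent to the isomonodromy foliation.
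\item We then show that $W$ is generically finite over $S$, at least after passing to projective monodromy, unless alternative (2) of Theorem \ref{thm:rank2} holds. This gives a representation of $\pi_1(X)$ with finite orbit under $\pi_1(S(\CC))$. The theorems of Corlette--Simpson and Landesman--Litt then apply.
\end{enumerate}
\end{remark}

\section{The inverse Cartier transform and some corollaries}

We first record two facts on stable Higgs bundles. The first is well known; compare \cite{Si10}.

\begin{lemma}\label{lem:unique}
Let $H$ be a flat bundle of degree $0$ on a curve over an algebraically closed field, and let $\Fil$ be a transversal filtration such that $\Gr H$ is stable.
\begin{enumerate}
\item Every proper nonzero flat subbundle of $H$ has negative degree. In characteristic $0$, therefore, $H$ is irreducible.
\item Every Hodge filtration on $H$ is a shift of $\Fil$.
\item $\Fil$ has no nontrivial first-order deformation as a transversal filtration of $H$.
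\end{enumerate}
\end{lemma}

\begin{proof}
(1) Give a flat subbundle the induced filtration. Its associated graded is a Higgs subsheaf of $\Gr H$ of the same rank and degree.

(2) Let $\Fil_1$ be a Hodge filtration. Shift it so that $\Fil^i\subset\Fil_1^i$ for all $i$, while $\Fil^i\not\subset\Fil_1^{i+1}$ for some $i$. The identity of $H$ induces a nonzero morphism of Higgs bundles $\Gr_{\Fil}H\to\Gr_{\Fil_1}H$. The source is stable and the target is semistable of the same rank and degree, so this is an isomorphism. Hence $\Fil=\Fil_1$.

(3) Such a deformation is a section $\xi$ of $\End H/\Fil^0\End H$ such that $\nabla\xi$ vanishes in $(\End H/\Fil^{-1}\End H)\otimes\omega$. If $\xi\neq0$, its leading term is a nonzero endomorphism of $\Gr H$ that lowers the grading and commutes with $\theta$. A stable Higgs bundle has no nonzero nilpotent endomorphism.
\end{proof}

\begin{lemma}\label{lem:stableflow}
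In Definition \ref{def:flow}, suppose that $E$ is stable. Then every $E_j$ is stable, and the flow is uniquely determined by $E$.
\end{lemma}

\begin{proof}
Suppose that $E_j$ has a proper nonzero Higgs subbundle of degree $0$. Applying $C^{-1}$ and taking the associated graded for the induced filtration, we get a Higgs subsheaf of $E_{j+1}$ of degree $0$ and of the same rank. It is a subbundle because $E_{j+1}$ is semistable. Repeating this, we contradict the stability of $E_f$. Uniqueness now follows from Lemma \ref{lem:unique}(2).
\end{proof}

We need a notion of isomonodromy that makes sense in every characteristic. Let $X/A$ be a smooth curve over a ring, let $H$ be a flat bundle on $X/A$, and let $X'$ be a deformation of $X$ over $A[\epsilon]$, where $\epsilon^2=0$. Then $X'$ is glued from trivial deformations of affine open sets by automorphisms $1+\epsilon\kappa_{ab}$, where the $\kappa_{ab}$ are vector fields. Gluing the trivial deformations of $H$ by $1+\epsilon\nabla_{\kappa_{ab}}$ gives a flat bundle on $X'/A[\epsilon]$. This is the \emph{isomonodromic deformation} of $H$ to $X'$. It does not depend on the choices and commutes with base change.

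\begin{definition}\label{def:iso}
Let $D$ be a derivation of $A$, and let $(X_D,H_D)$ be the base change of $(X,H)$ along $1+\epsilon D\colon A\to A[\epsilon]$. We say that $H$ is \emph{isomonodromic along $D$} if $H_D$ is isomorphic to the isomonodromic deformation of $H$ to $X_D$.
\end{definition}

\begin{setup}\label{setup:p}
In Setup \ref{setup:main}, suppose that $E$ is stable and periodic. Localize $R$ so that the periodicity condition holds on all of $S$, all geometric fibers of $\cE$ are stable, and there is an \'etale map $\ZZ[u_1,\dots,u_n]\to R$. Let $\partial_1,\dots,\partial_n$ be the corresponding derivations of $R$. For a prime $p>r$ that is not invertible in $R$, set
\[
J:=\Spec\big(R\otimes\Fpbar[t_1,\dots,t_n]\big),\qquad
D_i:=\partial_i-u_i^{p-1}\frac{\partial}{\partial t_i}.
\]
We identify $(s,t)\in J(\Fpbar)$ with the unique lifting $\tilde s\colon R\to W_2(\Fpbar)$ of $s$ that sends $u_i$ to the Witt vector $(u_i(s),t_i)$.
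\end{setup}

The vector fields $D_i$ lift to every scheme \'etale over $J$. They are annihilated by the forms
\[
\alpha_i:=dt_i+u_i^{p-1}du_i .
\]
The next proposition is the main computation of the paper.

\begin{proposition}\label{prop:cartier}
Notation as in Setup \ref{setup:p}. Let $U\to J$ be \'etale with $U$ affine, and let $(\cG,\theta)$ be a graded Higgs bundle of rank $r$ on $\cX_U/U$. Then there is a flat bundle $\cH$ on $\cX_U/U$ with the following properties.
\begin{enumerate}
\item If $c$ is a closed point of $U$ lying over $\tilde s$, then $\cH_c$ is the inverse Cartier transform of $\cG_c$ with respect to $\cX_{\tilde s}$.
\item $\cH$ is isomonodromic along $D_1,\dots,D_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the description of $C^{-1}$ by exponential twisting \cite{LSZ15}. Write $F$ for the absolute Frobenius and $\nabla^{\can}$ for the canonical connection on a Frobenius pullback. Given local liftings $\psi_a$ of $F$ on a lifted curve, $C^{-1}(G,\theta)$ is obtained by gluing the flat bundles
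\[
\big(F^*G,\ \nabla^{\can}+\langle d\psi_a/p,F^*\theta\rangle\big)
\]
along the maps $\exp\langle(\psi_a-\psi_b)/p,F^*\theta\rangle$ from chart $a$ to chart $b$. (The other sign convention replaces $\theta$ by $-\theta$, which does not change the isomorphism class of a graded Higgs bundle.) We compute how these data depend on $\tilde s$.

Cover $\cX$ by affine open sets $\cU_a$ with \'etale coordinates $x_a$ over $S$. Let $\partial_i^a$ be the lifting of $\partial_i$ to $\cU_a$ that kills $x_a$. The differences $\kappa_{i,ab}:=\partial_i^a-\partial_i^b$ are sections of $T_{\cX/S}$. Let $\phi_a$ be the Frobenius lifting on $\cU_a\otimes\ZZ/p^2$ with $\phi_a(u_i)=u_i^p$ and $\phi_a(x_a)=x_a^p$. The $\phi_a$ agree on $R/p^2$, so $c_{ab}:=(\phi_a-\phi_b)/p$ is a section of $F^*T_{\cX/S}$ modulo $p$.

Fix $\tilde s=(s,t)$. Let $\psi_a$ be the Frobenius lifting on $(\cU_a)_{\tilde s}$ that extends the Witt vector Frobenius $\sigma$ and sends $x_a$ to $x_a^p$. In $W_2(\Fpbar)$ we have
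\[
\sigma(\tilde s(u_i))=\tilde s(u_i)^p+pt_i .
\]
Two liftings of the $p$-th power map differ by $p$ times a derivation along $F$. Hence, for every function $y$ on $\cU_a$,
\[
\psi_a(y)=\phi_a(y)+p\sum_i t_i(\partial_i^ay)^p\qquad\text{on }(\cU_a)_{\tilde s}.
\]
It follows that $(\psi_a-\psi_b)/p$ and $d\psi_a/p$ are the restrictions to the fiber of
\[
h_{ab}:=c_{ab}+\sum_it_i\,F^*\kappa_{i,ab},\qquad
z_a:=F^*\Big(\frac{\partial}{\partial x_a}\Big)\otimes x_a^{p-1}dx_a .
\]
We regard $h_{ab}$ and $z_a$ as living on the total space $\cX_U$. In particular $dx_a$ is now a section of $\Omega^1_{\cX_U/\Fpbar}$.

For a function $y$ on $\cU_a\cap\cU_b$, the chain rule gives
\[
\frac{d\phi_a(y)}{p}=\Big(\frac{\partial y}{\partial x_a}\Big)^px_a^{p-1}dx_a+\sum_i(\partial_i^ay)^pu_i^{p-1}du_i .
\]
Subtract the same formula for $b$. The sections $F^*dy$ are horizontal for $\nabla^{\can}$ and generate $F^*\omega$, so we get
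\[
\nabla^{\can}c_{ab}=z_a-z_b+\sum_iF^*\kappa_{i,ab}\otimes u_i^{p-1}du_i .
\]
The sections $F^*\kappa_{i,ab}$ are horizontal as well. Therefore
\begin{equation}\label{eq:key}
\nabla^{\can}h_{ab}=z_a-z_b+\sum_iF^*\kappa_{i,ab}\otimes\alpha_i .
\end{equation}

Define $\cH$ by gluing the restrictions of $F^*\cG$ to the charts along $\exp\langle h_{ab},F^*\theta\rangle$. On chart $a$, consider the connection in all directions of $\cX_U$ given by
\[
\nabla_a:=\nabla^{\can}+\langle z_a,F^*\theta\rangle
=\nabla^{\can}+F^*\big(\theta(\partial/\partial x_a)\big)\,x_a^{p-1}dx_a .
\]
However $\theta$ varies with the point of $U$, its pullback $F^*\theta$ is horizontal for $\nabla^{\can}$. Hence $\nabla_a$ is integrable, and by \eqref{eq:key} the gluing maps carry $\nabla_a$ to $\nabla_b$ modulo $\alpha_1,\dots,\alpha_n$. Thus $\cH$ has an integrable partial connection $\nabla$ along the vector fields on $\cX_U$ annihilated by the $\alpha_i$. Its restriction to vertical vector fields makes $\cH$ a flat bundle on $\cX_U/U$ satisfying (1).

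Let $D_i^a$ be the lifting of $D_i$ to chart $a$ that kills $x_a$. It is annihilated by all the $\alpha_j$, so $\nabla_{D_i^a}$ is defined, and it commutes with $\nabla_{\partial/\partial x_a}$. The maps $1+\epsilon D_i^a$ and $1+\epsilon\nabla_{D_i^a}$ therefore trivialize, over chart $a$, the base change of $(\cX_U,\cH,\nabla)$ along $1+\epsilon D_i$. The transition maps are $1+\epsilon\kappa_{i,ab}$ and $1+\epsilon\nabla_{\kappa_{i,ab}}$. This proves (2).
\end{proof}

All that we need from characteristic $p$ is contained in the following corollary.

\begin{corollary}\label{cor:charp}
Notation as in Setup \ref{setup:p}. There exist
\begin{itemize}
\item a field $K_p$ and a homomorphism $R\to K_p$ whose kernel is a minimal prime over $pR$;
\item derivations $D_1,\dots,D_n$ of $K_p$ compatible with $\partial_1,\dots,\partial_n$; and
\item a flat bundle $H_p$ on $\cX_{K_p}$ with a transversal filtration,
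\end{itemize}
such that $\Gr H_p\cong\cE_{K_p}$ and $H_p$ is isomonodromic along every $D_i$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:stableflow}, each closed point of $J$ determines a flow of stable Higgs bundles starting at $\cE_s$, which we continue periodically. We construct inductively a nonempty connected affine scheme $U_j$, \'etale over $J$, and a graded Higgs bundle $\cG_j$ on $\cX_{U_j}/U_j$ whose closed fibers are the $j$-th terms of these flows. Take for $U_0$ a component of $J$, and let $\cG_0$ be the pullback of $\cE$.

Given $\cG_j$, let $\cH_j$ be the flat bundle of Proposition \ref{prop:cartier}. Let $Q\to U_j$ parametrize the transversal filtrations on the fibers of $\cH_j$ that have stable associated graded and satisfy $\Fil^0=\cH_j\neq\Fil^1$. The grading of a stable Higgs bundle has no gaps, so these filtrations have at most $r$ steps. Stability also gives $\deg\Fil^i\geq0$, while the degrees of subbundles of the fibers of $\cH_j$ are bounded above. Hence $Q$ is locally closed in a finite union of relative flag schemes, and so is of finite type.

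The map $Q\to U_j$ is unramified by Lemma \ref{lem:unique}(3), and its image contains every closed point. It is therefore \'etale on a nonempty connected affine open subset $U_{j+1}\subset Q$. Let $\cG_{j+1}$ be the associated graded of the universal filtration on the pullback of $\cH_j$ to $U_{j+1}$.

Now take $m=f!$, let $K_p$ be the function field of $U_m$, and let $H_p$ be the pullback of $\cH_{m-1}$. The Higgs bundles $\cG_m$ and $\cE$ are isomorphic at every closed point of $U_m$. By semicontinuity there is a nonzero morphism between them over $K_p$. Both are geometrically stable of degree $0$, so it is an isomorphism and is unique up to a scalar. In particular it is homogeneous for the gradings.
\end{proof}

\section{The moduli spaces}

We keep Setup \ref{setup:p}. Let $M_r\to S_{\QQ}$ be the moduli space of irreducible flat bundles of rank $r$ on the fibers of $\cX_\QQ$. Isomonodromic deformation lifts the $\partial_i$ to vector fields $\tilde\partial_i$ on $M_r$. This is the non-abelian Gauss--Manin connection. Over a ball in $S(\CC)$, its leaves are the families of flat bundles with constant monodromy \cite[\S8]{Si94}. We call a subvariety of $M_r$ \emph{horizontal} if all the $\tilde\partial_i$ are tangent to it.

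\begin{lemma}\label{lem:P}
There are an affine scheme $P$ of finite type over $R$, a flat bundle $\cH$ on $\cX_P/P$ with a transversal filtration, and an isomorphism $\Gr\cH\cong\cE_P$, with the following property. For every field $K$ over $R$, every filtered flat bundle on $\cX_K$ with associated graded $\cE_K$ is the fiber of $\cH$ at some point of $P(K)$.
\end{lemma}

\begin{proof}
We build the filtered vector bundle from the top step down. Suppose that $\Fil^{i+1}$ has been constructed over some affine base of finite type. Stratify the base into finitely many affine pieces over which $R^1\pi_*\mathcal Hom(\cE^i,\Fil^{i+1})$ is locally free. The formation of this sheaf commutes with base change. The disjoint union of its total spaces over the strata carries a universal extension $\Fil^i$ of $\cE^i$ by $\Fil^{i+1}$.

Once the filtered bundle is constructed, the connections on it that are transversal and induce $\theta$ are the splittings of a sequence of vector bundles, subject to closed conditions. They are represented by an affine scheme of finite type over the base.
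\end{proof}

\begin{proposition}\label{prop:W}
There is an integral, locally closed, horizontal subscheme $W\subset M_r$, smooth over $S_\QQ$, whose fiber $W_{s_0}$ is nonempty and has the following property. For every $w\in W_{s_0}(\CC)$ there are a ball $\Delta$ around $s_0$ and a flat bundle $H$ on $\cX_\Delta$, with $H|_X$ of class $w$, that carries a fiberwise transversal filtration satisfying $\Gr H\cong\cE_\Delta$.
\end{proposition}

\begin{proof}
Let $T\to P$ be the tangent scheme of $P$ over $\ZZ$, so that $T(A)=P(A[\epsilon])$. The curve $\cX_T$ has a tautological deformation over $T[\epsilon]$. This deformation carries two flat bundles: the pullback of $\cH$ along $T[\epsilon]\to P$, and the isomonodromic deformation of $\cH_T$. Let $I\to T$ be the scheme of isomorphisms between them. It is affine and of finite type. By construction, if $x\in P(K)$ and $D$ is a derivation of $K$, then $\cH_x$ is isomonodromic along $D$ if and only if the point $(1+\epsilon D)\circ x\in T(K)$ lifts to $I(K)$.

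For almost all $p$, Corollary \ref{cor:charp} and Lemma \ref{lem:P} give a point $x_p\in P(K_p)$ such that every $(1+\epsilon D_i)\circ x_p$ lifts to $I(K_p)$. Let $K$ be the ultraproduct of the fields $K_p$ along a nonprincipal ultrafilter. The $D_i$ induce derivations of $K$. A nonzero element of $R$ lies in a minimal prime over $pR$ for only finitely many $p$, so $R\to K$ is injective. Since $P$ and $I$ are affine, the $x_p$ define a point $x\in P(K)$, and every $(1+\epsilon D_i)\circ x$ lifts to $I(K)$. Thus $\cH_x$ is isomonodromic along every $D_i$.

By Lemma \ref{lem:unique}(1) there is a classifying map $P_\QQ\to M_r$. Let $y\in M_r(K)$ be the image of $x$. On functions we have $y^*\circ\tilde\partial_i=D_i\circ y^*$. The kernel of $y^*$ is therefore stable under the $\tilde\partial_i$. In other words, the closure $\overline W$ of $y$ is horizontal. It dominates $S_\QQ$.

Let $P'\subset P_\QQ$ be the closure of $x$. By generic smoothness, there is a dense open $W\subset\overline W$ that is smooth over $S_\QQ$ and is the image of an open subset of $P'$ under a smooth map. Since $s_0$ lies over the generic point of $S_\QQ$, the fiber $W_{s_0}$ is nonempty.

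Let $w\in W_{s_0}(\CC)$. Over a small ball $\Delta$, the leaf through $w$ lies in $W(\CC)$ and lifts holomorphically to $P'(\CC)$. Pulling back $\cH$, we get a filtered bundle $H$ on $\cX_\Delta$ with a relative connection and with $\Gr H\cong\cE_\Delta$. Its fibers have constant irreducible monodromy. Let $H_1$ be the flat bundle on $\cX_\Delta$ with this monodromy. The fiberwise horizontal maps $H_1\to H$ form a line bundle on $\Delta$, and a generator of it is an isomorphism. Hence the relative connection on $H$ extends to a flat connection on $\cX_\Delta$.
\end{proof}

This proves Theorem \ref{thm:iso}. We write $\rho_w\colon\pi_1(X)\to\mathrm{GL}_r(\CC)$ for the monodromy of $w$, and $\bar\rho_w$ for its projectivization.

\begin{lemma}\label{lem:orbit}
Let $Z\subset M_k$ be an integral, locally closed, horizontal subscheme such that $Z_{s_0}$ is finite and nonempty. Then the conjugacy class of the monodromy of any point of $Z_{s_0}(\CC)$ has finite orbit under $\pi_1(S(\CC),s_0)$.
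\end{lemma}

\begin{proof}
The generic fiber of $Z\to S_\QQ$ is finite, so this map is finite \'etale over a dense open subset $S^\circ$, which contains $s_0$. Over $S^\circ(\CC)$ it is a finite covering space whose sheets are leaves. Hence $\pi_1(S^\circ(\CC),s_0)$ permutes the finitely many representations in question. This group surjects onto $\pi_1(S(\CC),s_0)$.
\end{proof}

\section{Rigidity}

In this section we bound $W_{s_0}$, first in rank $2$ and then on generic curves.

Suppose that $r=2$ and $\theta\neq0$. Then $E=E^1\oplus E^0$ is a sum of two line bundles, and stability gives $\deg E^1>0>\deg E^0$. For every $w$, the representation $\bar\rho_w$ is Zariski dense in $\mathrm{PGL}_2$. Indeed, if it were not, then on a finite \'etale cover the flat bundle would be an extension of flat line bundles. It would then be semistable, although it contains $E^1$.

\begin{lemma}\label{lem:orbicurve}
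A proper hyperbolic orbicurve $Y/\CC$ that is dominated by a smooth projective curve $X_1$ defined over $\Qbar$ is itself defined over $\Qbar$.
\end{lemma}

\begin{proof}
Write $Y=[Y'/\Gamma]$, where $Y'$ is a curve of genus at least $2$ and $\Gamma$ is finite. Then $Y'$ is dominated by a finite \'etale cover of $X_1$, and this cover is defined over $\Qbar$. By the theorem of de Franchis--Severi, $Y'$ has finitely many conjugates under $\mathrm{Aut}(\CC/\Qbar)$. So $Y'$ is defined over $\Qbar$, and so are its automorphisms.
\end{proof}

The next argument compares two transversely projective structures on one foliation by means of the Schwarzian derivative. This is a familiar device in foliation theory; see \cite{LP}.

\begin{proposition}\label{prop:rank2}
Suppose that $r=2$ and $\theta\neq0$. Let $w,w'\in W_{s_0}(\CC)$ be such that $\bar\rho_w$ and $\bar\rho_{w'}$ are not conjugate. Then $\bar\rho_w$ factors through a nonconstant map from $X$ to a proper hyperbolic orbicurve defined over $\Qbar$.
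\end{proposition}

\begin{proof}
Let $H$ and $H'$ be the corresponding flat bundles on $\cX_\Delta$, and put $\mathcal N=\cE^1\otimes(\cE^0)^{-1}$. The second fundamental forms of $\Fil^1H$ and $\Fil^1H'$ are maps $\mathcal N\to\Omega^1_{\cX_\Delta}$, and both lift $\theta\colon\mathcal N\to\omega_{\cX_\Delta/\Delta}$. Their difference is a section of $\mathcal N^{-1}\otimes\pi^*\Omega^1_\Delta$. It vanishes, because $\mathcal N$ has positive degree on the fibers.

Trivialize $H$ and $H'$ on the universal cover of $\cX_\Delta$. The two filtrations become maps $v,v'$ from this cover to $\mathbb P^1$, equivariant for $\bar\rho_w$ and $\bar\rho_{w'}$. Their derivatives are the second fundamental forms, so $dv\wedge dv'=0$.

Let $\widetilde{\mathcal K}$ be the field of meromorphic functions $a$ on the universal cover with $da\wedge dv=0$. It is stable under $d/dv$. In particular the Schwarzian derivative $\{a,b\}\in\widetilde{\mathcal K}$ is defined for nonconstant $a,b\in\widetilde{\mathcal K}$. Let $\mathcal K\subset\widetilde{\mathcal K}$ be the subfield of functions that descend to $\cX_\Delta$.

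We claim that $\mathcal K\neq\CC$. Put $G=\{v',v\}$. It is nonzero, since otherwise $v'$ would be a M\"obius transform of $v$ and the two representations would be conjugate. By the chain rule for the Schwarzian, $q=G\,dv^2$ descends to $\cX_\Delta$. Near a general point, write $q=d\tau^2$. The function $\tau$ is unique up to sign and translation. Therefore
\[
\beta:=\{v,\tau\}=-\frac{1}{2G^2}\frac{d^2G}{dv^2}+\frac{5}{8G^3}\Big(\frac{dG}{dv}\Big)^2
\]
belongs to $\mathcal K$. Suppose that $\beta$ is constant. Then $v$ is locally a M\"obius transform of $\tau$ or of $e^{\lambda\tau}$ for some $\lambda\neq0$. So $q=v^*q_0$ for a nonzero rational quadratic differential $q_0$ on $\mathbb P^1$. The image of $\bar\rho_w$ preserves $q_0$, and hence the nonempty finite set of its poles. This contradicts Zariski density, and the claim follows.

Let $s\in\Delta$. Near a point of $\cX_s$ where $\theta\neq0$, the map $v$ is a submersion whose restriction to $\cX_s$ is a local isomorphism. There, every element of $\mathcal K$ is a meromorphic function of $v$. Restriction therefore embeds $\mathcal K$ in $\CC(\cX_s)$. It follows that $\mathcal K$ is the function field of a smooth projective curve $Y_0$, and that we have nonconstant maps $m_s\colon\cX_s\to Y_0$ for all $s\in\Delta$.

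The function $\gamma:=\{v,\beta\}$ also lies in $\mathcal K$. Away from a finite set $\Sigma\subset Y_0$, the equation $\{a,\beta\}=\gamma$ has local solutions $a$ that are unique up to M\"obius transformations. It thus has a monodromy representation $\rho_0\colon\pi_1(Y_0\setminus\Sigma)\to\mathrm{PGL}_2(\CC)$. Since $v$ solves the pulled-back equation on $\cX_s$, the pullback of $\rho_0$ by $m_s$ is the restriction of $\bar\rho_w$ to $\cX_s\setminus m_s^{-1}(\Sigma)$. Consequently the local monodromy of $\rho_0$ at $y\in\Sigma$ has finite order $n_y$, and $n_y$ divides the ramification index of $m_s$ at every point over $y$.

Let $Y$ be the orbicurve $(Y_0,(n_y))$. Every $m_s$ is a map to $Y$, and $\bar\rho_w$ factors through $\pi_1(Y)$. Zariski density shows that $Y$ is hyperbolic. Finally $\Delta$ contains a point of $S(\Qbar)$, so Lemma \ref{lem:orbicurve} applies.
\end{proof}

The use of Clifford's theorem in the next proof follows Landesman--Litt \cite{LL1}.

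\begin{proposition}\label{prop:generic}
Suppose that $X$ is generic and $r\leq\max(2,\sqrt g)$. Then $\theta=0$ and $W_{s_0}(\CC)$ is a single point.
\end{proposition}

\begin{proof}
Since $X$ is generic, the Kodaira--Spencer map $T_{s_0}S(\CC)\to H^1(X,T_X)$ is surjective. Let $w\in W_{s_0}(\CC)$, with flat bundle $H$ on $\cX_\Delta$. By \cite[Corollary 1.3.6]{LL1}, the isomonodromic deformation of an irreducible flat bundle of rank less than $2\sqrt{g+1}$ to a general nearby curve is semistable as a vector bundle. So some $H_s$ is semistable, and the trivial filtration on it is a Hodge filtration. By Lemma \ref{lem:unique}(2), the given filtration is trivial. Hence $\theta=0$, and $w$ is given by a flat connection on the vector bundle $\cE_\Delta$ itself.

Take two such connections, and let $\varphi\in H^0(X,\End E\otimes\omega)$ be the difference of their restrictions to $X$. We must show that $\varphi=0$. The section $\varphi$ lifts to a section of $\End E\otimes\Omega^1_{\cX_\Delta}|_X$. So its product with any Kodaira--Spencer class vanishes in $H^1(X,\End E)$. These classes fill $H^1(X,T_X)$, and Serre duality gives
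\begin{equation}\label{eq:trace}
\tr(\varphi\psi)=0\ \text{ in }H^0(X,\omega^2)\qquad\text{for all }\psi\in H^0(X,\End E\otimes\omega).
\end{equation}

Suppose that $\varphi\neq0$. The kernel $V$ of $\tr(\varphi\,\cdot)\colon\End E\otimes\omega\to\omega^2$ has rank $r^2-1$, and by \eqref{eq:trace} it contains every global section. Since $\End E\otimes\omega$ is semistable of slope $2g-2$, the Harder--Narasimhan slopes of $V$ are at most $2g-2$. Clifford's theorem for vector bundles \cite[Theorem 2.1]{BGN} says that a semistable bundle $B$ of slope between $0$ and $2g-2$ satisfies $h^0(B)\leq\frac12\deg B+\rk B$. This is at most $g\rk B$. Semistable bundles of negative slope have no sections. Therefore
\[
r^2(g-1)+1=h^0(\End E\otimes\omega)=h^0(V)\leq g(r^2-1),
\]
that is, $r^2\geq g+1$. This is a contradiction if $r\leq\sqrt g$.

It remains to treat $r=2$. Taking $\psi$ scalar and then $\psi=\varphi$ in \eqref{eq:trace}, we see that $\varphi$ is nilpotent. Let $L\subset E$ be its kernel, and put $N=\mathcal Hom(L,E/L)$ and $e=\deg N$. Stability gives $e\geq2$. As $\varphi$ is a nonzero section of $N^{-1}\otimes\omega$, we also have $e\leq2g-2$. Let $\mathfrak b$ be the bundle of traceless endomorphisms preserving $L$, so that there are exact sequences
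\[
0\to\mathfrak b\to\End_0E\to N\to0,\qquad 0\to N^{-1}\to\mathfrak b\to\cO\to0 .
\]
By \eqref{eq:trace}, the map $H^0(\End_0E\otimes\omega)\to H^0(N\otimes\omega)$ is zero. Hence
\[
g-1+e=h^0(N\otimes\omega)\leq h^1(\mathfrak b\otimes\omega)\leq h^0(N)+1\leq\tfrac e2+2 .
\]
This forces $g=e=2$ and $N\cong\omega$, with equality throughout. Equality in the middle says that the connecting map $H^0(\omega)\to H^1(N^{-1}\otimes\omega)$ vanishes. Up to a nonzero scalar, this map is multiplication by the class of the extension $0\to L\to E\to E/L\to0$ in $H^1(\omega^{-1})=H^0(\omega^2)^\vee$. In genus $2$, products of $1$-forms span $H^0(\omega^2)$. So the extension splits, which contradicts the stability of $E$.
\end{proof}

\section{The proofs}

We use the following known results.

\begin{theorem}[Corlette--Simpson {\cite[Theorem 2]{CS}}, Loray--Pereira--Touzet {\cite[Theorem A]{LPT}}]\label{thm:CS}
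Let $\mathbb V$ be an $\mathrm{SL}_2(\CC)$-local system with Zariski dense monodromy on a smooth connected quasi-projective variety. Then either the projectivization of $\mathbb V$ factors through a map to an orbicurve, or $\mathbb V$ is the pullback of a tautological local system on a polydisk Shimura stack. In the second case $\mathbb V$ is a direct summand of the first cohomology of an abelian scheme.
\end{theorem}

\begin{theorem}[Landesman--Litt {\cite[Theorem 1.2.1]{LL2}}, Biswas--Gupta--Mj--Whang {\cite[Theorem A]{BGMW}}]\label{thm:MCG}
Let $\rho$ be an irreducible complex representation of the fundamental group of a closed surface of genus $g\geq2$ whose conjugacy class has finite orbit under the mapping class group. If $\rho$ has rank less than $\sqrt{g+1}$, or takes values in $\mathrm{SL}_2(\CC)$, then it has finite image.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:rank2}]
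Let $W$ be as in Proposition \ref{prop:W}. If two points of $W_{s_0}(\CC)$ have nonconjugate projective monodromy, then (2) holds by Proposition \ref{prop:rank2}. So assume that all the $\bar\rho_w$ are conjugate. Fix one point $w$, with flat bundle $H$ on $X$, and write $\rho=\rho_w$.

By Zariski density, taking traceless endomorphisms defines a map $W\to M_3$. It is compatible with isomonodromic deformation, so the closure of its image is horizontal. Apply Lemma \ref{lem:orbit} to a dense open subset of this closure contained in the image. We find that $\End_0\rho$ has finite orbit under $\pi_1(S(\CC),s_0)$. The same is then true of $\bar\rho$. Indeed, an isomorphism between two irreducible representations with values in $\mathrm{SO}_3=\mathrm{PGL}_2$ can be rescaled to lie in $\mathrm{SO}_3$.

Choose a connected $S'$, finite \'etale over $S_{\Qbar}$, and a point of $S'(\CC)$ over $s_0$, such that $\pi_1(S'(\CC))$ fixes the class of $\bar\rho$. For every $\gamma\in\pi_1(\cX_{S'}(\CC))$, the representation $\bar\rho(\gamma\,\cdot\,\gamma^{-1})$ of $\pi_1(X)$ is the conjugate of $\bar\rho$ by an element of $\mathrm{PGL}_2(\CC)$. This element is unique, because $\bar\rho$ has trivial centralizer. In this way $\bar\rho$ extends to $\pi_1(\cX_{S'}(\CC))$.

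The obstruction to lifting the extension to $\mathrm{SL}_2(\CC)$ lies in $H^2_{\text{\'et}}(\cX_{S'},\mu_2)$. It vanishes on $X$, since the character $\det\rho$ has a square root. Now $X$ is a geometric generic fiber of $\cX_{S'}\to S'$. The obstruction therefore vanishes after we replace $S'$ by a suitable connected affine \'etale neighborhood of that geometric point. We obtain a Zariski dense $\mathrm{SL}_2(\CC)$-local system $\mathbb V$ on $\cX_{S'}(\CC)$ whose restriction to $X$ is $\rho\otimes\chi$ for a character $\chi$. Apply Theorem \ref{thm:CS}.

Suppose first that $\mathbb V$ factors projectively through an orbicurve $Y$. The monodromy on every fiber of $\cX_{S'}\to S'$ is Zariski dense. So every fiber maps nonconstantly to $Y$, and $Y$ is proper and hyperbolic. Some fiber is defined over $\Qbar$, and hence so is $Y$ by Lemma \ref{lem:orbicurve}. Thus (2) holds.

Otherwise, $\rho\otimes\chi$ is an irreducible summand of the first cohomology of an abelian scheme $A_1\to X$. By Deligne's semisimplicity theorem \cite[Proposition 1.13]{De}, it underlies a complex variation of Hodge structure that is a direct summand of the one attached to $A_1$. The associated graded of this variation is a polystable Higgs bundle \cite{Si92}, and is a direct summand of $\Gr H^1_{\mathrm{dR}}(A_1/X)$. Let $L_\chi$ be the flat line bundle of $\chi$. By Lemma \ref{lem:unique}(2), applied to $H\otimes L_\chi$, this associated graded is $E\otimes L_\chi$.

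Finally we remove the twist. Along any flow we have $\det E_{j+1}\cong F^*\det E_j$, so $\det E$ is a periodic line bundle. A periodic line bundle is torsion \cite[Proposition 2.5]{KS}; this rests on theorems of Pink and Masser. Since $\det E\otimes L_\chi^2\cong\cO$, the line bundle $L_\chi$ is torsion too. So $L_\chi^{-1}$ is a summand of $\nu_*\cO_{X'}$ for a cyclic \'etale cover $\nu\colon X'\to X$. Let $A$ be the Weil restriction of $\nu^*A_1$ along $\nu$. Then
\[
\Gr H^1_{\mathrm{dR}}(A/X)\cong\Gr H^1_{\mathrm{dR}}(A_1/X)\otimes\nu_*\cO_{X'}
\]
has $E$ as a direct summand. Thus (1) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
By Proposition \ref{prop:generic}, $\theta=0$ and $W_{s_0}(\CC)$ consists of one point. This point is a flat connection on $E$; let $\rho$ be its monodromy. By Lemma \ref{lem:orbit}, $\rho$ has finite orbit under $\pi_1(S(\CC),s_0)$. The component of $S(\CC)$ through $s_0$ dominates the moduli space of curves, so its fundamental group maps onto a subgroup of finite index in the mapping class group. Hence $\rho$ has finite orbit under the mapping class group.

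If $r\leq\sqrt g$, Theorem \ref{thm:MCG} shows that $\rho$ has finite image. If $r=2$, the same theorem shows first that $\det\rho$ has finite order. We then apply it to a twist of $\rho$ by a character of finite order, chosen so that the twist has trivial determinant. Again $\rho$ has finite image.

Let $\nu\colon X'\to X$ be the cover defined by the kernel of $\rho$. Then $\rho$ is a summand of the regular representation of its image, so $E$ is a summand of $\nu_*\cO_{X'}$.
\end{proof}

\appendix
\section{A periodic Higgs bundle that is not polystable}

The example is the associated graded of the variation of mixed Hodge structure on the first nontrivial unipotent quotient of the space of paths \cite{HZ}. We describe it directly, and the proof does not use this interpretation.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
For a curve $X$ of genus $g\geq1$, let $E^1$ be the universal extension
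\[
0\to H^1(X,\cO)^\vee\otimes\cO\to E^1\to\cO\to0,
\]
and put $E^0=H^0(X,\omega)^\vee\otimes\cO$. Let $\theta$ be the composite of $E^1\to\cO$ with the tautological map $\cO\to E^0\otimes\omega$. The construction of $E=E^1\oplus E^0$ works in families and commutes with base change.

As a Higgs bundle, $E$ is an extension of $(\cO,0)$ by $(\cO,0)^{2g}$ whose $2g$ extension classes form a basis of
\[
\mathrm{Ext}^1_{\mathrm{Higgs}}(\cO,\cO)=H^1(X,\cO)\oplus H^0(X,\omega).
\]
So $E$ is semistable. It is not polystable, since its stable factors are trivial and $\theta\neq0$. Over $\CC$, motivic Higgs bundles are polystable, so $E$ is not motivic.

Now let $X$ be a curve over an algebraically closed field of characteristic $p>2g+1$, with any lifting to $W_2$. We show that $E$ is periodic of period $1$. The functor $C^{-1}$ is exact and fully faithful \cite[Theorem 2.8]{OV}, and it sends $(\cO,0)$ to $(\cO,d)$. Hence $H=C^{-1}(E)$ is an extension of $(\cO,d)$ by $(\cO,d)^{2g}$, with classes $e_1,\dots,e_{2g}\in H^1_{\mathrm{dR}}(X)$.

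Suppose that there were a linear relation among the $e_j$. Then the pushout of $H$ along some nonzero map $\cO^{2g}\to\cO$ would split. By full faithfulness, the same would be true for $E$, which is impossible. So the $e_j$ form a basis of $H^1_{\mathrm{dR}}(X)$.

Change the basis of $\cO^{2g}$ so that $e_{g+1},\dots,e_{2g}$ form a basis of $H^0(X,\omega)\subset H^1_{\mathrm{dR}}(X)$. Then $e_1,\dots,e_g$ map to a basis of $H^1(X,\cO)$. It follows that the vector bundle $H$ is $E^1\oplus E^0$, and that its connection has the form
\[
\nabla(a,b)=(\nabla'a,\ db+\theta(a))
\]
for a connection $\nabla'$ on $E^1$. The filtration given by $\Fil^0=H$, $\Fil^1=E^1$ and $\Fil^2=0$ has associated graded $(E,\theta)$, as required.
\end{proof}

\begin{remark}
For $g=1$ this example is incompatible with Theorem 1.4 of the arXiv version of \cite{KS}. The discrepancy comes from the proof of Lemma 2.8 there. Let $N$ be the nonsplit extension of $\cO$ by $\cO$ on a supersingular elliptic curve. That proof identifies $C^{-1}(N,0)$ with the trivial flat bundle. The vector bundle $F^*N$ is indeed trivial, but by Cartier descent its canonical connection is not. The rank $1$ result \cite[Proposition 2.5]{KS}, which we used above, does not depend on that lemma.
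\end{remark}

\end{document}
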